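\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\TT}{\mathcal{T}}
\newcommand*{\YY}{\mathcal{Y}}
\newcommand*{\Grig}{\mathcal{G}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Block structure in branch groups and spinal groups]{Block structure of finitely generated subgroups of branch groups and spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

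\begin{document}
\begin{abstract}
We show that a finitely generated branch group has the weak subgroup induction property if and only if all its finitely generated subgroups are virtually block subgroups, where blocks may be supported on clopen subsets of the boundary. No self-similarity or primitivity is assumed, and we show that without primitivity the clopen sets cannot be replaced by subtrees. We then prove a block structure theorem, with no induction hypothesis, for all finitely generated torsion subgroups of spinal groups with a root group of prime order. Among the torsion groups with one spine, we determine which ones have the subgroup induction property.
\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{subgroup separable} if its finitely generated subgroups are closed in the profinite topology. Proofs of this property usually rest on a concrete description of these subgroups. For branch groups the first such description is due to Grigorchuk and Wilson~\cite{GW03}. They showed that the first Grigorchuk group $\Grig$ obeys an induction principle, now called the \emph{subgroup induction property} (SIP). Garrido~\cite{Gar16} established the SIP for the Gupta--Sidki $3$-group, and Francoeur and Leemann~\cite{FL25} for all torsion GGS groups. To our knowledge, these have remained the only known examples.

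\emph{Block subgroups} were introduced in~\cite{GN08}. They are products of diagonally embedded finite index subgroups of rigid stabilisers of vertices. Francoeur, Grigorchuk, Leemann and Nagnibeda~\cite[Theorem 1.1]{FGLN} proved that every finitely generated subgroup of a finitely generated branch group $G$ is virtually a block subgroup, under three hypotheses: $G$ is self-replicating, it is tree-primitive, and it has the SIP. The theorem has recently been applied in this form in~\cite{DR26,SU26}. We examine each of the three hypotheses.

Our first result removes the first two and replaces the third by a necessary and sufficient condition, the \emph{weak} SIP. In a \emph{clopen block subgroup} (Definition~\ref{defn:block}), the vertices are replaced by clopen subsets of the boundary of the tree.

\begin{thm}[Theorem~\ref{thm:clopen} and Corollary~\ref{cor:LERF}]\label{thm:A}
A finitely generated branch group $G$, acting on any spherically homogeneous rooted tree, has the weak SIP if and only if every finitely generated subgroup of $G$ is virtually a clopen block subgroup. In that case $G$ is subgroup separable.
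\end{thm}

Separability was previously known for self-similar groups with the SIP~\cite{FL25}. The next result contains the theorem of~\cite{FGLN}, and shows that clopen sets are unavoidable in Theorem~\ref{thm:A}. We write $L_v$ for the group induced on the subtree at $v$ by the stabiliser of $v$ in $L$.

\begin{thm}[Theorem~\ref{thm:vertex} and Example~\ref{ex:four}]\label{thm:B}
Let $G$ be a finitely generated branch group with the weak SIP. Suppose that for each finite index subgroup $L\leq G$, the group $L_v$ is tree-primitive for all deep enough vertices $v$. Then every finitely generated subgroup of $G$ is virtually a block subgroup. On the other hand, there is a finitely generated self-replicating branch group with the SIP for which this conclusion fails.
\end{thm}

The counterexample also refutes the statement announced in~\cite[Theorem 2.9]{GLN21} (we refer to the arXiv version). The proof of that statement was already known to be incomplete~\cite[Remark 5.9]{FGLN}. In Example~\ref{ex:weak} we give a group with the weak SIP but not the SIP, which answers~\cite[Question 5.10]{FGLN}.

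Some hypothesis on $G$ is needed for any structure theorem, since every finitely generated residually finite torsion group embeds in a finitely generated torsion branch group~\cite{KS24}. Our main result is that for spinal groups, torsion alone is enough. Let $p$ be a prime, and let $M_p$ be the group of automorphisms of the $p$-ary tree generated by the rooted $p$-cycle $a$ and all directed automorphisms, along all rays (Definition~\ref{defn:spinal}). A \emph{spinal group} is a spherically transitive group generated by $a$ and finitely many directed automorphisms. Examples are the Grigorchuk groups $\Grig_\omega$~\cite{Gri84}, the GGS and multi-GGS groups~\cite{AKT16}, Pervova's EGS groups~\cite{Per07} and the \v{S}uni\'c groups~\cite{Sun07}.

\begin{thm}[Theorems~\ref{thm:sections} and~\ref{thm:spinalblock}]\label{thm:C}
Let $H$ be a finitely generated torsion subgroup of $M_p$. For every deep enough vertex $v$, the group $H_v$ is finite or conjugate to a spinal group. Moreover, $H$ is virtually a product of diagonally embedded finite index subgroups of torsion spinal groups, supported on pairwise disjoint subtrees.
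\end{thm}

Many torsion spinal groups fail even the weak SIP, so they lie outside the scope of Theorem~\ref{thm:A} and of~\cite{FGLN}. For groups with one spine we can say exactly which. A level is \emph{inactive} for a group of directed automorphisms if all their sections at the vertices of that level off the spine are trivial.

\begin{thm}[Theorem~\ref{thm:SIP}]\label{thm:D}
Let $G=\langle a,B\rangle$ be a torsion spinal group, where $B$ is a finite group directed along one ray and contains no non-trivial finitary element. Then $G$ has the weak SIP if and only if every proper subgroup of $B$ has infinitely many inactive levels. If $G$ is self-replicating, this is also equivalent to the SIP.
\end{thm}

This recovers the examples of~\cite{GW03,Gar16,FL25}. It adds all of the uncountably many torsion groups $\Grig_\omega$, which are therefore subgroup separable, and infinitely many self-replicating groups on the binary tree.

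Theorem~\ref{thm:A} rests on the description of subdirect products of just infinite groups in~\cite[Theorem 2.15]{GLN21}. The new point is to apply it to orbit closures in the boundary instead of subtrees. The use of Rubin's theorem to realise isomorphisms between finite index subgroups goes back to R\"over~\cite{Rov02}. The proof of Theorem~\ref{thm:C} replaces the word length reduction of~\cite{GW03,Gar16,FL25} by an analysis of core graphs in the spirit of Stallings~\cite{Sta83}.

\subsection*{Plan of the article}
Sections~\ref{sec:prelim} and~\ref{sec:normal} fix notation and collect facts on normal subgroups. Theorem~\ref{thm:A} is proved in Section~\ref{sec:block}, and Theorem~\ref{thm:B} in Section~\ref{sec:primitive}. Sections~\ref{sec:spinal} and~\ref{sec:SIP} treat spinal groups and contain the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries on branch groups}\label{sec:prelim}

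Let $T$ be the tree of words $x_1\cdots x_n$ with $x_i\in X_i$, where the $X_i$ are finite alphabets with at least two letters. If they all equal $X$, we write $T=X^*$. The boundary $\partial T$ carries its usual ultrametric, and $[v]$ is the \emph{cylinder} of rays through $v$. A statement holds for \emph{all deep} vertices if it holds on all but finitely many levels.

Groups act on the left. The \emph{section} $g_v$ of $g\in\Aut(T)$ is defined by $g(vw)=g(v)g_v(w)$, so that $(gh)_v=g_{hv}h_v$. For $H\leq\Aut(T)$ we put $H_v=\{h_v\mid h\in\St_H(v)\}$, and we also view this group as acting on $[v]$. Note that $(H_v)_w=H_{vw}$. A group $G\leq\Aut(X^*)$ is \emph{self-replicating} if it contains the sections of its elements and $G_v=G$ for all $v$.

Let $\Gamma$ act on a clopen set $U\subseteq\partial T$, and let $W\subseteq U$ be clopen. The \emph{rigid stabiliser} $\rist_\Gamma(W)$ consists of the elements fixing $U\setminus W$ pointwise. If $W$ is invariant, $\Gamma|_W$ is the group induced on $W$. A spherically transitive group $G\leq\Aut(T)$ is a \emph{branch group} if $\prod_{|v|=n}\rist_G([v])$ has finite index in $G$ for all $n$.

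\begin{defn}
Let $G\leq\Aut(X^*)$ be finitely generated and self-replicating. A collection $\C$ of subgroups of $G$ is \emph{inductive} if
\begin{enumerate}[label=(\Roman*)]
\item it contains $1$ and $G$,
\item it is closed under passing to finite index overgroups in $G$,
\item it contains each finitely generated $H\leq\St_G(X)$ such that $H_x\in\C$ for all $x\in X$.
\end{enumerate}
The group $G$ has the \emph{SIP} if every inductive collection contains all its finitely generated subgroups.

An arbitrary group $G\leq\Aut(T)$ has the \emph{weak SIP} if for every finitely generated $H\leq G$ and all deep $v$, the group $H_v$ is finite or of finite index in $G_v$.
\end{defn}

The last condition passes from a vertex to its descendants, so it is equivalent to the formulation with transversals in~\cite[Section 3.1]{FL25}. For self-similar groups it is the weak SIP of~\cite[Remark 5.9]{FGLN}, by~\cite[Proposition 4.3]{GLN21}. We use the following known results.

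\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item\label{k:torsion} \cite[Section 3.2]{FL25} A finitely generated branch group with the weak SIP is torsion.
\item\label{k:SIP} \cite[Proposition 5.15]{FGLN} If $G$ is finitely generated and self-replicating with the SIP, and $H\leq G$ is finitely generated, then $H_v$ is finite or equal to $G$ for all deep $v$.
\item\label{k:Rubin} \cite[Theorem 3.1]{Rub96} Let a group act faithfully on two Cantor sets. Suppose that in both actions, for every open set $W$, the orbits in $W$ of the rigid stabiliser of $W$ are somewhere dense. Then there is an equivariant homeomorphism between the two sets.
\end{enumerate}
\end{thm}

Finitely generated nilpotent torsion groups are finite. Hence, in a finitely generated torsion group, \emph{an iterated commutator of finite index normal subgroups has finite index}. We use this repeatedly.

\section{Normal subgroups of full groups}\label{sec:normal}

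It is convenient to work with a class of groups that is stable under finite index and restriction.

\begin{defn}
A group $\Gamma$ of isometries of a non-empty clopen set $U\subseteq\partial T$ is \emph{full} if it is finitely generated and torsion, its orbit closures are open, and $\prod_i\rist_\Gamma(W_i)$ has finite index in $\Gamma$ for every finite clopen partition $U=\bigsqcup_i W_i$.
\end{defn}

Finitely generated torsion branch groups are full. The orbit closures of a group of isometries partition $U$, and the action on each of them is minimal. A full group has finitely many orbit closures, and all its orbits are infinite. Part~\ref{f:normal} below is the standard argument of~\cite[Theorem 4]{Gri00}; see also~\cite{GW14}.

\begin{lemma}\label{lem:full}
Let $\Gamma$ be full on $U$.
\begin{enumerate}
\item\label{f:index} Finite index subgroups of $\Gamma$ are full.
\item\label{f:restrict} For every non-empty clopen $W\subseteq U$, the group $\rist_\Gamma(W)$ is full on $W$. If $W$ is invariant, then $\Gamma|_W$ is full and contains $\rist_\Gamma(W)$ with finite index.
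\item\label{f:normal} If $N\trianglelefteq\Gamma$, then the set $W$ of points moved by $N$ is clopen, and $N$ has finite index in $\rist_\Gamma(W)$. In particular, if $\Gamma$ acts minimally, it is just infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{f:index} An orbit closure of $\Gamma$ is a finite disjoint union of orbit closures of the subgroup, so these are open. The other conditions are immediate.

\ref{f:restrict} The assertion on invariant sets follows from the definition. Applying it to the finite index subgroup $\rist_\Gamma(W)\times\rist_\Gamma(U\setminus W)$ gives the first assertion.

\ref{f:normal} The set $W$ is open and invariant, so it is a union of orbit closures, and is clopen. Partition it into finitely many cylinders $C$, each moved off itself by some $g\in N$. For $r,s\in\rist_\Gamma(C)$ we have $[r,s]=[[r,g],s]\in N$, where $[r,g]=rgr^{-1}g^{-1}$. By~\ref{f:restrict}, $\rist_\Gamma(C)$ is finitely generated and torsion, so its derived subgroup has finite index. Finally, the product of the groups $\rist_\Gamma(C)$ has finite index in $\rist_\Gamma(W)$.
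\end{proof}

\section{Block subgroups and the weak subgroup induction property}\label{sec:block}

\begin{defn}\label{defn:block}
Let $U_1,\dots,U_k$ be pairwise disjoint non-empty clopen subsets of $\partial T$. A group $D\leq\Aut(T)$ is \emph{diagonal} with \emph{components} $U_1,\dots,U_k$ if it fixes all points outside their union, preserves each $U_j$, and acts faithfully on each $U_j$. A \emph{product of diagonals} is a finite, possibly empty, product of diagonal groups whose components are all pairwise disjoint.

Let $G$ be a branch group. A product of diagonals $D\leq G$ is a \emph{clopen block subgroup} of $G$ if $D|_U$ is a finite index subgroup of $\rist_G(U)$ for every component $U$. It is a \emph{block subgroup} if, in addition, all components are cylinders.
\end{defn}

These block subgroups are the ones of~\cite{GLN21}. They are block subgroups in the sense of~\cite[Definition 5.4]{FGLN}. Conversely, intersecting the diagonal factors of the latter with the product of the rigid stabilisers of their supporting vertices gives a block subgroup of finite index. So being virtually a block subgroup has the same meaning in all three papers.

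\begin{prop}\label{prop:decomposition}
Let $H\leq\Aut(T)$, and suppose that for some $n$, each $H_v$ with $|v|=n$ is finite or full. Then $H$ contains a product of diagonals $D$ of finite index. Each component $U$ lies in a cylinder $[v]$ of level $n$, and $D|_U$ is full and commensurable with $\rist_{H_v}(U)$.
\end{prop}
\begin{proof}
After passing to a finite index subgroup, we may assume that $H$ fixes level $n$ and that each $H_v$ with $|v|=n$ is trivial or full. Let $\Omega_1,\dots,\Omega_q$ be the infinite orbit closures of $H$, and let $J_\alpha$ be the kernel of the action on $\Omega_\alpha$. Then $\bigcap_\alpha J_\alpha=1$. By Lemma~\ref{lem:full}, each $H/J_\alpha=H|_{\Omega_\alpha}$ is full and just infinite. In particular, none of the $J_\alpha$ properly contains another.

Put
\[N_\alpha=\bigcap_{\beta\,:\,J_\beta\neq J_\alpha}J_\beta,\]
an empty intersection being $H$. Each $J_\beta\ne J_\alpha$ has non-trivial image in $H/J_\alpha$, and hence an image of finite index. The image of $N_\alpha$ contains the iterated commutator of these images, so it has finite index too. Moreover, $N_\alpha\cap J_\alpha=1$. Thus $N_\alpha$ is diagonal, and its components are the $\Omega_\beta$ with $J_\beta=J_\alpha$.

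Let $\alpha$ run over representatives of the distinct kernels. Then $H$ embeds in $\prod_\alpha H/J_\alpha$, and $D=\prod_\alpha N_\alpha$ has finite index in this product. The last assertion follows from Lemma~\ref{lem:full}.
\end{proof}

\begin{thm}\label{thm:clopen}
A finitely generated branch group $G\leq\Aut(T)$ has the weak SIP if and only if each of its finitely generated subgroups contains a clopen block subgroup of finite index.
\end{thm}
\begin{proof}
Suppose that $G$ has the weak SIP. It is torsion by Theorem~\ref{thm:known}\ref{k:torsion}, so $G$ and all the $G_v$ are full. Let $H\leq G$ be finitely generated. For all deep $v$, the group $H_v$ is finite, or else it is full and commensurable with $\rist_G([v])$. Proposition~\ref{prop:decomposition} gives a product of diagonals $D$ of finite index in $H$, with $D|_U$ commensurable with $\rist_G(U)$ for each component $U$. In each diagonal factor, keep only the elements whose restriction to every component $U$ lies in $\rist_G(U)$. The result is a clopen block subgroup of finite index in $H$.

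Conversely, let $D$ be a clopen block subgroup of finite index in $H$. If $v$ is deep, then $[v]$ either lies in a component or misses all of them. In the first case $D_v$ has finite index in $G_v$, and in the second it is trivial. In both cases $D_v$ has finite index in $H_v$.
\end{proof}

\begin{cor}\label{cor:LERF}
Let $G$ be a finitely generated branch group with the weak SIP. Every finitely generated $H\leq G$ has a finite index subgroup that is a retract of a finite index subgroup of $G$. In particular, $G$ is subgroup separable.
\end{cor}
\begin{proof}
Let $D$ be a clopen block subgroup of finite index in $H$, and let $U_0$ be the complement of its components. The group $L=\rist_G(U_0)\times\prod_U D|_U$, where $U$ runs over the components, has finite index in $G$ and contains $D$. Choosing one component in each diagonal factor defines a retraction $L\to D$. A retract of a residually finite group is closed in the profinite topology. So $D$ is closed in $L$, and hence in $G$, and $H$ is a finite union of cosets of $D$.
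\end{proof}

\section{Tree-primitive actions}\label{sec:primitive}

A \emph{set of imprimitivity} of a group is a non-empty clopen set whose translates are pairwise equal or disjoint. A spherically transitive group is \emph{tree-primitive} if all its sets of imprimitivity are cylinders. This is a restatement of~\cite[Definition 4.1]{FGLN}.

\begin{prop}\label{prop:straighten}
Let $D$ be diagonal with components $U_1,\dots,U_k$, with all $D|_{U_j}$ full. Suppose that $D_v$ is tree-primitive for all deep $v$ such that $[v]\subseteq\bigcup_jU_j$. Then $D$ contains with finite index a product of diagonals whose components are cylinders, which may be taken arbitrarily small. On each such component $[w]$, this product induces $\rist_{D|_{U_j}}([w])$, where $[w]\subseteq U_j$; this is a finite index subgroup of $D_w$. The actions of a diagonal factor on its components are conjugate by isomorphisms of rooted trees.
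\end{prop}
\begin{proof}
By Lemma~\ref{lem:full}\ref{f:restrict} and Theorem~\ref{thm:known}\ref{k:Rubin}, there are $D$-equivariant homeomorphisms $f_j\colon U_1\to U_j$. A cylinder $C\subseteq U_1$ is a set of imprimitivity of $D$, and hence so is $f_j(C)$. If $C$ is small enough, then $f_j(C)$ lies in a cylinder $[u]$ with $D_u$ tree-primitive. It is a set of imprimitivity of $D_u$, so it is a cylinder. The same applies to $f_j^{-1}$.

Therefore, for $n$ large and $[v]\subseteq U_1$ of level $n$, the set $f_j([v])$ is a cylinder, and $f_j$ induces a bijection between the subcylinders of $[v]$ and those of $f_j([v])$. This is an isomorphism of rooted trees.

Let $D(v)$ be the group of elements of $D$ whose restriction to $U_1$ is supported in $[v]$. By equivariance, $D(v)$ is diagonal with components $f_j([v])$, on which it induces the stated rigid stabilisers. The product of the groups $D(v)$ has finite index in $D$, because $D|_{U_1}$ is full.
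\end{proof}

\begin{thm}\label{thm:vertex}
Let $G$ be a finitely generated branch group with the weak SIP. Suppose that for every finite index subgroup $L\leq G$, the group $L_v$ is tree-primitive for all deep $v$. Then every finitely generated subgroup of $G$ is virtually a block subgroup. Moreover, the components of each diagonal factor are identified by isomorphisms of rooted trees.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:clopen}. Let $D$ be one of the diagonal factors and $U$ one of its components. The group $L=D|_U\times\rist_G(\partial T\setminus U)$ has finite index in $G$, and $L_v=D_v$ whenever $[v]\subseteq U$. So Proposition~\ref{prop:straighten} applies to $D$.
\end{proof}

If $G$ is self-replicating with the SIP, then by Theorem~\ref{thm:known}\ref{k:SIP} it has the weak SIP, and $L_v=G$ for all deep $v$. Thus Theorem~\ref{thm:vertex} contains~\cite[Theorem 1.1]{FGLN}. We now show that tree-primitivity cannot be omitted there.

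\begin{example}\label{ex:four}
Let $X=\{0,1\}$. We use four facts about $\Grig\leq\Aut(X^*)$.
\begin{itemize}
\item It has the SIP~\cite{GW03}.
\item Each finite index subgroup contains a level stabiliser~\cite{Gri00}.
\item The sections of $\St_\Grig(X^n)$ at any vertex of $X^n$ form all of $\Grig$~\cite[Proposition 5.3]{UA16}.
\item It has a finite index subgroup $K$ such that, for all $k\in K$ and $v\in X^*$, the automorphism $k@v$, supported on $[v]$ with section $k$ at $v$, lies in $\Grig$~\cite{Gri00}.
\end{itemize}
Now let $\Grig$ act on the $4$-ary tree $(X^2)^*$ of words of even length. This action is self-replicating and branch.

\emph{This action has the SIP.} Let $\C$ be an inductive collection for it. Applying (III) $n$ times, we see that a finitely generated subgroup of $\St_\Grig(X^{2n})$ lies in $\C$ if its section groups at all vertices of $X^{2n}$ do. So $\C$ contains each $\St_\Grig(X^{2n})$, and hence all finite index subgroups. It also contains all finite subgroups. If $H$ is finitely generated and $n$ is large, the section groups of $\St_H(X^{2n})$ at the vertices of $X^{2n}$ are finite or of finite index, by the SIP on the binary tree. Hence $H\in\C$.

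\emph{The finitely generated group $H=\{(k@00)(k@010)\mid k\in K\}$ is not virtually a block subgroup for this action.} Suppose it is, and let $D$ be a diagonal factor of a block subgroup of finite index in $H$. Its components are cylinders of even level, each contained in $[00]$ or in $[010]$. The group $D|_{[00]}$ is normal in a full group. If two components lay in $[00]$, then Lemma~\ref{lem:full} would give a non-trivial element of $D$ acting trivially on one of them, which is impossible. The same holds for $[010]$. The support of $D$ is invariant under the exchange $00\zeta\leftrightarrow010\zeta$. So the components are $[00w]$ and $[010w]$ for some word $w$, and their levels cannot both be even.
\end{example}

The next example exploits the observation from~\cite[Section 3.1]{FL25} that the SIP forces the first level stabiliser to have surjective sections.

\begin{example}\label{ex:weak}
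Let $X=\Z/3\Z$, and let $G=\langle a,b\rangle$ be the Gupta--Sidki group. Here $a$ adds $1$ to the first letter, and $b$ fixes $X$ with sections $(b_0,b_1,b_2)=(b,a,a^{-1})$. Let $t$ be the involution that negates every letter. Then $tat=a^{-1}$. Also $tbt$ has sections $(tbt,a,a^{-1})$, so $tbt=b$. Hence $\Gamma=\langle G,t\rangle$ is a branch group containing $G$ with index $2$. It is self-replicating, since $t$ fixes $0^n$ and all its sections equal $t$. It has the weak SIP, because $G$ has the SIP~\cite{Gar16}.

However, $\St_\Gamma(X)=\St_G(X)$, so no subgroup of $\St_\Gamma(X)$ has $\Gamma$ as a section group. Therefore $\Gamma$ and its finite subgroups form an inductive collection. This collection omits $G$, so $\Gamma$ does not have the SIP.
\end{example}

\section{Finitely generated subgroups of spinal groups}\label{sec:spinal}

From now on $p$ is a prime, $X=\Z/p\Z$, and $A=\langle a\rangle$, where $a(xw)=(x+1)w$.

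\subsection{Spinal groups}

\begin{defn}\label{defn:spinal}
An automorphism $b$ is \emph{directed} along a ray $\xi$ if it fixes $\xi$ and its section at $\xi_1\cdots\xi_nx$ lies in $A$ for all $n\geq0$ and $x\neq\xi_{n+1}$. We call these $p-1$ sections the \emph{side sections} of $b$ at level $n+1$. The level is \emph{active} for $b$ if one of them is non-trivial. We write $\sigma^nb$ for the section of $b$ at $\xi_1\cdots\xi_n$.

The group $M_p$ is generated by $a$ and all directed automorphisms. A \emph{spinal group} is a spherically transitive group generated by $a$ and finitely many directed automorphisms, possibly along different rays.
\end{defn}

The automorphisms directed along a given ray form an elementary abelian $p$-group. All sections of elements of $M_p$ act on $X$ by translations, so $M_p$ acts on each level as a $p$-group.

Let $S=\langle a,b_1,\dots,b_k\rangle$ be spinal. Then $\St_S(x)=\St_S(X)$ is generated by the conjugates $a^jb_ia^{-j}$, so $S_x$ is generated by the first level sections of the $b_i$. Since $S_x$ is transitive on $X$, level $1$ is active for some $b_i$. By induction,
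\begin{equation}\label{eq:sections}
S_v=\langle a,\sigma^nb_1,\dots,\sigma^nb_k\rangle\qquad\text{for all }v\in X^n,
\end{equation}
and this group is again spinal. The next two propositions are known for many particular families (see~\cite{BGS03} and~\cite[Section 4]{FGLN}), but we need them for the whole class.

\begin{prop}\label{prop:branch}
A torsion spinal group $S$ is a branch group.
\end{prop}
\begin{proof}
Let $S_1$ be the common value of the groups $S_x$. For $x\neq y$, let
\[N_{xy}=\{g_x\mid g\in\St_S(X),\ g_y=1\}\trianglelefteq S_1,\qquad Q=S_1/N_{xy}.\]
The rule $g_y\mapsto g_xN_{xy}$, for $g\in\St_S(X)$, defines an epimorphism $\theta\colon S_1\to Q$. Put $\alpha=aN_{xy}$ and $\beta=\theta(a)$. For each generator $g=a^jb_ia^{-j}$, one of $g_x,g_y$ lies in $A$. Hence $Q=\langle\alpha,\beta\rangle$. If $p=2$, then $Q$ is a torsion quotient of the infinite dihedral group, so it is finite.

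Let $p$ be odd. Choose a directed generator $b$, whose ray starts with $z$, and $d\neq0$ with $b_{z+d}\neq1$. If $x-d\neq y$, the conjugate $g=a^jba^{-j}$ with $z+j=x-d$ has $1\neq g_x\in A$ and $g_y\in A$. So $\alpha\in\langle\beta\rangle$. If $x-d=y$, then $y-d\neq x$, and symmetrically $\beta\in\langle\alpha\rangle$. Again $Q$ is finite.

The iterated commutator of the groups $N_{xy}$, $y\neq x$, consists of sections of elements of $\rist_S([x])$. So $\rist_S([x])$ has finite index in $S_x$. By~\eqref{eq:sections} and induction, $\rist_S([v])$ has finite index in $S_v$ for every $v$. As $\St_S(X^n)$ embeds in $\prod_{|v|=n}S_v$, the group $S$ is branch.
\end{proof}

\begin{prop}\label{prop:primitive}
Every spinal group $S$ is tree-primitive.
\end{prop}
\begin{proof}
We first show that distinct vertices $w,w'$ of the same level with $\St_S(w)=\St_S(w')$ are siblings. Suppose not. Passing to the section group at their longest common prefix, we may assume that they have level $m+1\geq2$ and that their first letters differ by some $\delta\neq0$. The map $gw\mapsto gw'$ is an $S$-equivariant permutation of $X^{m+1}$, and it sends $zX^m$ onto $(z+\delta)X^m$ for all $z$. So, for any $b\in S$, the set of letters $z$ such that $b$ has a fixed point in $zX^m$ is invariant under adding $\delta$. It is therefore empty or all of $X$. This fails when $b$ is a directed generator for which level $1$ is active.

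Now represent a set of imprimitivity by a subset $\Delta\subseteq X^n$ with $n$ minimal. Suppose that $|\Delta|>1$, and let $w\in\Delta$. In the finite $p$-group induced on $X^n$, the stabiliser of $w$ is a proper subgroup of the setwise stabiliser of $\Delta$, so it is not self-normalising there. Hence some $g$ preserving $\Delta$ sends $w$ to a different vertex with the same stabiliser, that is, to a sibling. The powers of $g$ send $w$ to all its siblings. Thus $\Delta$ is a union of sibling classes, contradicting the minimality of $n$.
\end{proof}

\subsection{Sections of torsion subgroups}

\begin{thm}\label{thm:sections}
Let $H\leq M_p$ be finitely generated and torsion. For all deep $v$, the group $H_v$ is finite or conjugate in $\Aut(X^*)$ to a spinal group.
\end{thm}

By~\eqref{eq:sections}, the conclusion passes from a vertex to its descendants. By compactness, it suffices to fix a ray $\eta$ and to prove it for one prefix of $\eta$. We have $H\leq\langle a,B_1,\dots,B_r\rangle$, where $B_i$ is a finite group directed along a ray $\xi^i$. Replace $H$ by its section group at a long prefix of $\eta$, and merge the $B_i$ whose shifted rays coincide. We may then assume that \emph{any two of the rays $\xi^i$ differ in infinitely many positions}.

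We lift the situation to the free product $F=A*B_1*\dots*B_r$. Let $\pi_n\colon F\to M_p$ send $a$ to $a$ and $b\in B_i$ to $\sigma^nb$. The group $F$ acts on $X$, with the $B_i$ acting trivially. Let $F^\circ$ be the kernel of this action. Define $s_n\colon F\times X\to F$ by the rule $s_n(gh,x)=s_n(g,hx)s_n(h,x)$ and the values
\[s_n(a,x)=1,\qquad s_n(b,x)=\begin{cases}b&\text{if }x=\xi^i_{n+1},\\(\sigma^nb)_x\in A&\text{otherwise,}\end{cases}\qquad(b\in B_i).\]
These values define a homomorphism $F\to F\wr A$, so $s_n$ is well defined. It satisfies $\pi_{n+1}(s_n(g,x))=\pi_n(g)_x$.

Put $f_n(g)=s_n(g,g^{-1}\eta_{n+1})$. Its restriction $\rho_n$ to $F^\circ$ is a homomorphism. For $g\in F$, $h\in F^\circ$ and $b\in B_i$ we have
\begin{equation}\label{eq:f}
f_n(hg)=\rho_n(h)f_n(g),\quad f_n(ga)=f_n(g),\quad f_n(gb)=f_n(g)s_n(b,g^{-1}\eta_{n+1}).
\end{equation}

Let $\TT$ be the Bass--Serre tree of $F$ with \emph{$A$-vertices} $gA$, \emph{$B$-vertices} $gB_i$, and an edge $(g,i)$ oriented from $gA$ to $gB_i$ for each $g\in F$ and each $i$. At time $n$, the vertex $gB_i$ and the edge $(g,i)$ have \emph{colour} $g\xi^i_{n+1}\in X$. They are \emph{special} if this colour is $\eta_{n+1}$. Colours are $F$-equivariant.

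By~\eqref{eq:f}, $f_n$ induces a map $\TT\to\TT$, also written $f_n$. It sends $gA$ to $f_n(g)A$ and a special edge $(g,i)$ to the edge $(f_n(g),i)$. It collapses a non-special edge $(g,i)$ to the vertex $f_n(g)A$. This map is $\rho_n$-equivariant. A \emph{corner} is a pair of distinct edges sharing an $A$-vertex.

\begin{lemma}\label{lem:corner}
If both edges of a corner are special at time $n$, its image under $f_n$ is a corner. There is no infinite sequence of corners $(\kappa_m)_{m\geq n}$ in which both edges of $\kappa_m$ are special at time $m$ and $\kappa_{m+1}$ is an $F$-translate of $f_m(\kappa_m)$.
\end{lemma}
\begin{proof}
Distinct edges $(g,i)$ and $(ga^k,j)$ of the same colour have $i\neq j$. If they are special, their images are $(f_n(g),i)$ and $(f_n(g),j)$. So in a sequence as in the statement, every $\kappa_m$ with $m>n$ has the form $\{(g_m,i),(g_m,j)\}$ for fixed $i\neq j$. This gives $\xi^i_{m+1}=\xi^j_{m+1}$ for all $m>n$, contrary to our assumption.
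\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Choose a finitely generated $K_0\leq F$ with $\pi_0(K_0)=H$. Put $K_n^\circ=K_n\cap F^\circ$ and $K_{n+1}=\rho_n(K_n^\circ)$. These groups are finitely generated, and $\pi_n(K_n)=H_{\eta_1\cdots\eta_n}$. Let $c_n<\infty$ be the least number of $K_n$-orbits of edges in a non-empty $K_n$-invariant subtree of $\TT$.

If $\YY$ is such a subtree, then $f_n(\YY)$ is a $K_{n+1}$-invariant subtree. Two special edges in the same $K_n$-orbit are in the same $K_n^\circ$-orbit. Hence $c_{n+1}\leq c_n$. If some $c_n$ is zero, then $K_n$ fixes a vertex, so it is finite and we are done. Assume therefore that $c_n=c>0$ for all $n\geq n_0$. From now on $n\geq n_0$.

Choose $\YY_{n_0}$ realising $c$, and put $\YY_{n+1}=f_n(\YY_n)$. Each $\YY_n$ realises $c$, and therefore:
\begin{itemize}
\item[$(*)$] every $K_n$-orbit of edges of $\YY_n$ contains special edges, and special edges in different $K_n$-orbits have images in different $K_{n+1}$-orbits.
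\end{itemize}
In this way we identify the sets of edge orbits, for all $n$, with a single set $E$. No $A$-vertex is a leaf of $\YY_n$, since otherwise its orbit could be removed. In particular, $\YY_n$ contains a corner.

\smallskip
\emph{Step 1: $K_n$ is transitive on $X$.} Otherwise $K_n\leq F^\circ$, and by $(*)$ all edges of $\YY_n$ are special. Let $gA\in\YY_n$ and $h\in K_n$. Following the path from $gA$ to $hgA$ and using~\eqref{eq:f}, we see that $f_n(hg)$ is obtained from $f_n(g)$ by right multiplication by elements of the $B_i$. So $\rho_n(h)f_n(g)\in f_n(g)F^\circ$, and thus $K_{n+1}\leq F^\circ$. By induction, all edges of $\YY_m$ are special at time $m$, for all $m\geq n$. This contradicts Lemma~\ref{lem:corner}.

\smallskip
\emph{Step 2: $K_n\backslash\YY_n$ is a tree.} For $e\in E$ and $h\in K_n$, let $\chi_{n,e}(h)$ be the signed number of edges of the orbit $e$ on a path from $y$ to $hy$, where $y$ is a vertex of $\YY_n$. This does not depend on $y$ or on the path, and it vanishes if $h$ fixes a vertex. A cycle in the quotient graph would lift to a path giving a non-zero value. So it suffices to show that all the $\chi_{n,e}$ vanish.

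By $(*)$, for $h\in K_n^\circ$ the number $\chi_{n+1,e}(\rho_n(h))$ is the same signed count restricted to special edges. If $k\in K_n\setminus F^\circ$, then exactly one of the translates $k^j\varepsilon$, $0\leq j<p$, of any edge $\varepsilon$ is special. It follows that
\[\chi_{n,e}(h)=\begin{cases}\chi_{n+1,e}(\rho_n(h^p))&\text{if }h\notin F^\circ,\\[2pt] \sum_{j=0}^{p-1}\chi_{n+1,e}(\rho_n(k^jhk^{-j}))&\text{if }h\in F^\circ.\end{cases}\]
Suppose that $\chi_{n,e}(h_n)\neq0$. We then find $h_m\in K_m$, for all $m\geq n$, with $\chi_{m,e}(h_m)\neq0$ and $h_{m+1}=\rho_m(g_m)$. Here $g_m=h_m^p$ if $h_m\notin F^\circ$, and $g_m$ is a conjugate of $h_m$ otherwise.

The order of $\pi_m(h_m)$ is finite, because $H$ is torsion. It decreases strictly at each step of the first kind, and does not increase at the other steps. So $g_m$ is conjugate to $h_m$ for all large $m$.

Each $h_m$ is hyperbolic on $\TT$, of translation length $\ell_m>0$, say. For large $m$, the length $\ell_{m+1}$ is at most the number of special edges in a fundamental segment of the axis of $g_m$, which is at most $\ell_m$. So $\ell_m$ is eventually constant. From then on, all edges of the axis of $g_m$ are special. The images under $f_m$ of its vertices are moved a distance at most $\ell_m=\ell_{m+1}$ by $h_{m+1}$, so they lie on the axis of $h_{m+1}$. A corner on one of these axes now generates a sequence forbidden by Lemma~\ref{lem:corner}. This proves Step~2.

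Consequently, $\YY_n$ has a subtree $Y_n$ with exactly one edge in each orbit. Any such subtree maps isomorphically onto $K_n\backslash\YY_n$, and $K_n$ is generated by the stabilisers of its vertices~\cite[Chapter I, \S4]{Ser80}.

\smallskip
\emph{Step 3: exactly one $A$-vertex of $Y_n$ has a non-trivial stabiliser in $K_n$.} The stabilisers of $B$-vertices lie in $F^\circ$, so there is at least one such vertex by Step~1. Suppose that there are two, $o$ and $o'$. Their stabilisers are generated by conjugates $\alpha$ and $\alpha'$ of $a$, so $h=\alpha'\alpha^{-1}\in K_n^\circ$. Let $\varepsilon$ be an edge of the segment $[o,o']$, and let $e$ be its orbit. The path $[o,o']\cup\alpha'[o',o]$ from $o$ to $ho$ contains exactly two edges of $e$. They are $\varepsilon$ and $\alpha'\varepsilon$, and their colours differ. Choosing $j$ so that $\alpha^j\varepsilon$ is special, we get $\chi_{n+1,e}(\rho_n(\alpha^jh\alpha^{-j}))=\pm1$. This contradicts Step~2.

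Let $o_n$ be this vertex, and let $\alpha_n$ be the conjugate of $a$ that generates its stabiliser.

\smallskip
\emph{Step 4: conjugation to a spinal group.} The tree $\widehat Y_n=\bigcup_j\alpha_n^jY_n$ has exactly one special edge in each orbit. By $(*)$, we may therefore choose the trees $Y_n$ so that $Y_{n+1}=f_n(\widehat Y_n)$.

For a $B$-vertex $w$ of $Y_n$, let $C_w$ be its stabiliser in $K_n$. Let $w'\in Y_{n+1}$ be the image of the unique special vertex among the $\alpha_n^jw$. For $g\in C_w$, the element $\rho_n(\alpha_n^jg\alpha_n^{-j})$ fixes the vertex $f_n(\alpha_n^jw)$ of $Y_{n+1}$. By Step~3,
\begin{equation}\label{eq:stab}
\rho_n(\alpha_n^jC_w\alpha_n^{-j})\leq\begin{cases}C_{w'}&\text{if $\alpha_n^jw$ is special,}\\ \langle\alpha_{n+1}\rangle&\text{otherwise.}\end{cases}
\end{equation}
Define $t_n\in\Aut(X^*)$, simultaneously for all $n\geq n_0$ and by induction on the length of words, by
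\[t_n\bigl((\eta_{n+1}+j)u\bigr)=\pi_n(\alpha_n)^j\bigl(\eta_{n+1}\,t_{n+1}(u)\bigr)\qquad(j\in\Z/p\Z,\ u\in X^*).\]
Then $t_n^{-1}\pi_n(\alpha_n)t_n=a$. For $g\in C_w$, the automorphism $t_n^{-1}\pi_n(g)t_n$ fixes $X$, and its section at $\eta_{n+1}+j$ is
\[t_{n+1}^{-1}\,\pi_{n+1}\bigl(\rho_n(\alpha_n^{-j}g\alpha_n^j)\bigr)\,t_{n+1}.\]
By~\eqref{eq:stab}, this section lies in $A$ for all $j$ but one. The exceptional $j$ depends only on $w$, and there the section lies in $t_{n+1}^{-1}\pi_{n+1}(C_{w'})t_{n+1}$. By induction, the finite group $t_n^{-1}\pi_n(C_w)t_n$ is directed along a ray.

Hence $t_n^{-1}H_{\eta_1\cdots\eta_n}t_n$ is generated by $a$ and finitely many directed automorphisms. It is spherically transitive, by Step~1 applied at all times $m\geq n$.
\end{proof}

\subsection{Block structure}

\begin{thm}\label{thm:spinalblock}
Every finitely generated torsion subgroup $H\leq M_p$ contains with finite index a product of diagonals whose components are cylinders. On each component, this product induces a finite index subgroup of a conjugate of a torsion spinal group. The components of each diagonal factor are identified by isomorphisms of rooted trees.
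\end{thm}
\begin{proof}
By Theorem~\ref{thm:sections} and Proposition~\ref{prop:branch}, the group $H_v$ is finite or full for all deep $v$. Apply Proposition~\ref{prop:decomposition}, and let $D$ be one of the diagonal factors. It is a finitely generated torsion subgroup of $M_p$, and $D_v$ is infinite when $[v]$ lies in a component. For all deep such $v$, the group $D_v$ is thus conjugate to a spinal group by Theorem~\ref{thm:sections}. It is tree-primitive by Proposition~\ref{prop:primitive}. Proposition~\ref{prop:straighten} completes the proof.
\end{proof}

The torsion hypothesis is clearly necessary for this conclusion. The theorem also does not extend to all torsion groups generated by bounded automata, as the following permutational extension (compare~\cite{BE12}) shows.

\begin{example}
Let $\Grig$ act on $\{0,1,2\}^*$ by changing only the longest prefix in $\{0,1\}^*$. Let $y$ fix the first level, with sections $(1,y,a)$, where $a\in\Grig$ is the rooted generator. For $g\in\Grig$, the conjugate $gyg^{-1}$ applies $a$ below the vertices $u2$ with $u$ a prefix of $g(1^\infty)$, and does nothing else. These conjugates are infinitely many commuting involutions. So $\langle\Grig,y\rangle$ is a torsion group generated by a bounded automaton, and it has an infinite abelian normal subgroup. Full groups are non-abelian, so by Lemma~\ref{lem:full} this group is not virtually a direct product of full groups.
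\end{example}

\section{Spinal groups with the SIP}\label{sec:SIP}

In this section $G=\langle a,B\rangle$ is a torsion spinal group, where $B$ is a finite group directed along a single ray $\xi$. We assume that $B$ has no non-trivial finitary element, that is, every $\sigma^n$ is injective on $B$. This can always be arranged by passing to a section group. We write $G_n=\langle a,\sigma^nB\rangle$, so that $G_v=G_{|v|}$.

\begin{prop}\label{prop:standard}
Suppose that one of the following holds.
\begin{enumerate}[label=\rm{(\alph*)}, ref=(\alph*)]
\item\label{c:a} Every element of $B$ has infinitely many inactive levels.
\item\label{c:b} At infinitely many levels, no element of $B$ has exactly one non-trivial side section.
\end{enumerate}
Let $H\leq G$ be finitely generated. For all deep $v$, the group $H_v$ is finite or conjugate in $G_{|v|}$ to $\langle a,\sigma^{|v|}C\rangle$ for some $C\leq B$.
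\end{prop}
\begin{proof}
We follow the proof of Theorem~\ref{thm:sections} with $r=1$, and assume that $c>0$. The edges of $\TT$ are now the elements of $F=A*B$. Call two $B$-vertices \emph{neighbours} if they are at distance $2$. Neighbours have different colours.

Since $\alpha_n$ permutes the edges at $o_n$ transitively, $o_n$ is a leaf of $Y_n$. It is the only $A$-vertex that is a leaf of $Y_n$, because the others have trivial stabilisers and are not leaves of $\YY_n$. The tree $\widehat Y_n$ consists of $p$ copies of $Y_n$ glued at $o_n$. Call \emph{sheet $y$} the copy in which the vertices of colour $y$ become special. The map $f_n$ is a bijection from the special edges of $\widehat Y_n$ to the edges of $Y_{n+1}$. So $Y_{n+1}$ is obtained from $\widehat Y_n$ by collapsing the non-special edges. In particular, $w\mapsto w'$ is a bijection on $B$-vertices that preserves valence.

Call a $B$-vertex of $Y_n$ \emph{inner} if it is not a leaf. If there is none, then $Y_n$ is a single edge, so $K_n$ is conjugate in $F$ to $\langle A,C\rangle$ for some $C\leq B$. The group $\langle a,\sigma^nC\rangle$ is then spinal, and~\eqref{eq:sections} gives the conclusion for all descendants of $\eta_1\cdots\eta_n$. We may therefore assume that inner vertices exist for all $n\geq n_0$. We show that \ref{c:a} and \ref{c:b} both fail.

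\smallskip
\emph{The shape of $Y_n$.} A \emph{branch} at an inner vertex $w$ is a component of $Y_n\setminus\{w\}$ not containing $o_n$. It is \emph{terminal} if it contains no inner vertex. Every branch contains a terminal one. The $B$-vertices in a terminal branch at $w$ are neighbours of $w$. So, on the sheet where $w$ is special, this branch collapses to a leaf of $Y_{n+1}$, which must be $o_{n+1}$. Different terminal branches would give different leaves, so there is only one. It follows that the inner vertices have valence $2$ and lie on one path starting at $o_n$. List them in order as $w_1,\dots,w_L$, and let $t$ be the colour of $w_L$.

The vertex $o_{n+1}$ comes from sheet $t$. The inner vertices of $Y_{n+1}$ also lie on one path starting at $o_{n+1}$, and such a path enters at most one other sheet. Hence the colours of the $w_j$ alternate between $t$ and one other colour $s$.

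If $L\geq2$, the branch at $w_{L-1}$ cannot collapse to a leaf on sheet $s$, so it contains a $B$-vertex $w_{L+1}$ of colour $s$. This vertex is not a neighbour of $w_{L-1}$, so it lies in the terminal branch. If $L=1$, let $w_2$ be any $B$-vertex of the terminal branch. Put $w_0=w_1$.

\smallskip
\emph{Condition \ref{c:a} fails.} For $1\leq j\leq L$, the two edges of $Y_n$ at $w_j$ are $g$ and $g\tau_j$, for an element $\tau_j\in B$ determined up to inversion. By~\eqref{eq:f}, the same element is attached to $w_j'$. In $\widehat Y_n$, the path from the special copy of $w_{j-1}$ to the special copy of $w_{j+1}$ has four edges, and its midpoint is a non-special copy of $w_j$. (For $j=1$ it passes through $o_n$.) These edges have the form
\[h,\qquad ha^k,\qquad ha^k\tau_j^{\pm1},\qquad ha^k\tau_j^{\pm1}a^l.\]
The first and the last are distinct special edges, so their images under $f_n$ are distinct. By~\eqref{eq:f}, these images differ by a side section of $\tau_j^{\pm1}$ at level $n+1$. So this level is active for all the $\tau_j$. As the set of these elements is independent of $n\geq n_0$ up to inversion, \ref{c:a} fails.

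\smallskip
\emph{Condition \ref{c:b} fails.} The group $K_n^\circ$ is generated by the groups $\alpha_n^jC_w\alpha_n^{-j}$, and $K_{n+1}\not\leq F^\circ$. So there are a $B$-vertex $w=gB$ of $Y_n$ and an element $gbg^{-1}\in C_w$, with $b\in B$, such that some $\rho_n(\alpha_n^jgbg^{-1}\alpha_n^{-j})$ lies outside $F^\circ$. By~\eqref{eq:f}, as $j$ varies these $p$ elements are conjugate to the $p$ elements $s_n(b,y)$, $y\in X$. Thus level $n+1$ is active for $b$.

Each non-trivial side section of $b$ at this level corresponds to a copy $\alpha_n^jw$ that collapses to an $A$-vertex with non-trivial stabiliser, that is, to $o_{n+1}$. But the preimage of $o_{n+1}$ in $\widehat Y_n$ lies in the single sheet $t$. So $b$ has exactly one non-trivial side section at level $n+1$. This holds for every $n\geq n_0$, so \ref{c:b} fails.
\end{proof}

\begin{thm}\label{thm:SIP}
The following are equivalent.
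\begin{enumerate}
\item\label{s:weak} $G$ has the weak SIP.
\item\label{s:levels} For every proper subgroup $C<B$, infinitely many levels are inactive for all elements of $C$.
\item\label{s:sections} For every finitely generated $H\leq G$ and all deep $v$, the group $H_v$ is finite or equal to $G_v$.
\end{enumerate}
If they hold, then $G$ is subgroup separable and its finitely generated subgroups are virtually block subgroups. If $G$ is self-replicating, they are equivalent to the SIP.
\end{thm}
\begin{proof}
\ref{s:levels}$\Rightarrow$\ref{s:sections}. If $|B|>p$, every element generates a proper subgroup, so \ref{c:a} holds. If $B=\langle b\rangle$, we claim that \ref{c:b} holds. Otherwise $b$ has exactly one non-trivial side section at each large level. For $n$ large and $e\neq0$, the element $(a^e\sigma^nb)^p$ then fixes $X$, and its section at $\xi_{n+1}$ is $a^{e'}\sigma^{n+1}b$ with $e'\neq0$. Iterating, we see that $a\,\sigma^nb$ has infinite order, a contradiction.

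So Proposition~\ref{prop:standard} applies. If $C<B$ is proper, choose a level $m>n$ that is inactive for $C$. All sections at $X^{m-n}$ of elements of $\langle a,\sigma^nC\rangle$ lie in $\sigma^mC$, so this group is finite. This gives \ref{s:sections}, which clearly implies \ref{s:weak}.

\ref{s:weak}$\Rightarrow$\ref{s:levels}. Suppose that $C<B$ is proper and that each level beyond $n$ is active for some element of $C$. For $m\geq n$, the group $S_m=\langle a,\sigma^mC\rangle$ is then spinal. Take $v\in X^n$ and a finitely generated $H\leq\St_G(v)$ with $H_v=S_n$. The section groups of $H$ below $v$ are the infinite groups $S_m$. It remains to show that $S_m$ has infinite index in $G_m$ for all $m\geq n$.

Fix $b\in B\setminus C$. We first check that $\sigma^kb\notin S_k$ for all $k\geq n$. A reduced word in $A$ and $\sigma^kC$ with $\ell$ directed letters has first level sections with at most $\lceil\ell/2\rceil$ directed letters. So for large $j$, all sections at $X^{j-k}$ of a given element of $S_k$ lie in $A\cup\sigma^jC$. This is not the case for $\sigma^kb$, because $\sigma^j$ is injective on $B$ and $\sigma^jb$ fixes $X$.

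For $g\in G_m$, let $Z(g)$ be the set of rays all of whose prefixes $u$ satisfy $g_u\notin S_{m+|u|}$. For $s\in S_m$ we have $Z(sg)=Z(g)$ and $Z(gs^{-1})=sZ(g)$. By the previous paragraph, $Z(\sigma^mb)$ is a single ray. Its $S_m$-orbit is infinite, so there are infinitely many cosets $S_m(\sigma^mb)s^{-1}$. This proves the equivalence.

Assume \ref{s:sections}. Then $G$ is branch by Proposition~\ref{prop:branch}. For a finite index subgroup $L$ and deep $v$, the group $L_v=G_v$ is tree-primitive by Proposition~\ref{prop:primitive}. So Corollary~\ref{cor:LERF} and Theorem~\ref{thm:vertex} apply.

Finally, let $G$ be self-replicating. The SIP implies \ref{s:sections} by Theorem~\ref{thm:known}\ref{k:SIP}. Conversely, assume \ref{s:sections}. Let $\C$ be inductive and let $H$ be finitely generated. Then $H_v\in\C$ for all deep $v$. Since $G$ acts on $X$ by translations, the section group of $\St_{H_u}(X)$ at $x$ is exactly $H_{ux}$. So (III) and (II) give $H_u\in\C$ whenever all the $H_{ux}$ lie in $\C$. By induction towards the root, $H\in\C$.
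\end{proof}

We apply these results to the classical families.

\begin{cor}
Every torsion Grigorchuk group $\Grig_\omega$ has the weak SIP and is subgroup separable, and its finitely generated subgroups are virtually block subgroups.
\end{cor}
\begin{proof}
The group is torsion when each of the three symbols occurs infinitely often in $\omega$~\cite{Gri84}. Here $B\cong(\Z/2\Z)^2$, and the three symbols record which subgroup of order $2$ is inactive at a given level. So Theorem~\ref{thm:SIP}\ref{s:levels} holds.
\end{proof}

\begin{example}
In the \v{S}uni\'c group $G_{p,f}$ with $m=\deg f\geq2$, we have $B=(\Z/p\Z)^m$. Level $n+1$ is inactive for $b$ exactly when $\rho^n(b)$ lies in a fixed hyperplane $B_0$, where $\rho$ is the companion matrix of $f$. The group is self-replicating, and it is torsion if and only if the hyperplanes $\rho^{-n}(B_0)$ cover $B$~\cite{Sun07}. By Theorem~\ref{thm:SIP}, a torsion group $G_{p,f}$ has the SIP if and only if $\rho$ permutes the hyperplanes of $B$ transitively. Every primitive polynomial $f$ of degree at least $2$ therefore gives a torsion group with the SIP. For $p=2$ and $f=x^2+x+1$, this group is $\Grig$.
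\end{example}

\begin{example}
In a multi-GGS group, each $b\in B$ satisfies $\sigma b=b$. If the group is torsion, the product of the side sections of $b$ at each level is trivial, since otherwise $ab$ has infinite order, as in the proof above. Every level is active for every $b\neq1$, so the weak SIP holds if and only if $|B|=p$, which is the GGS case. Nevertheless, \ref{c:b} always holds. Using Proposition~\ref{prop:standard} in the proof of Theorem~\ref{thm:spinalblock}, we see that every finitely generated subgroup is virtually a product of diagonally embedded finite index subgroups of the groups $\langle a,C\rangle$, with $1\neq C\leq B$.
\end{example}

We leave two points open.

\begin{qu}
Which torsion spinal groups with several spines have the weak SIP? Are all torsion spinal groups subgroup separable?
\end{qu}

\end{document}
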